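\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

\begin{center}
{\bf Smooth multisolitons of the generalized short pulse equations\\ on a periodic background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\par
\noindent We study two integrable generalizations of the short pulse equation whose solitons, found by Matsuno (2020 {\it J. Phys. A: Math. Theor.} {\bf 53} 105202), are cusped or unbounded. We extend his parametric $N$-soliton formulas to a periodic traveling-wave background, and determine exactly which complex parameters give real and globally smooth solutions. For every $N$ these solutions are analytic, bounded and non-periodic, and they split into $N$ solitons with distinct velocities. Trace formulas with positive weights give bounds independent of $N$. In particular, $u$ and $u_{xx}$ for the first equation, and $u_x$ for the second, never leave the range of the background wave.

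\section{Introduction}

The classification of integrable generalizations of the short pulse equation by Hone {\it et al} [1] contains the equations
\begin{gather*}
u_{xt}=u+4uu_{xx}+u_x^2, \tag{1.1}\\
u_{xt}=u+(u^2-4u^2u_x)_x. \tag{1.2}
\end{gather*}
Reciprocal transformations link both of them to the Tzitzeica equation
\[ (\ln h)_{ys}=h-h^{-2}. \tag{1.3} \]
Matsuno [2, Theorems 2.1 and 3.1] used this link to obtain parametric multisoliton solutions on the background $h=1$. His solitons of (1.1) have cusps and those of (1.2) are unbounded. He pointed out that no smooth, bounded, non-periodic solution had been found for either equation. A third equation treated in [2] does have smooth breathers, and is not considered here. Smooth periodic waves are discussed in [2, 3].

For equation (1.3), the closest earlier work is that of Cherdantzev and Sharipov [4]. They gave a determinant formula for solitons on any finite-gap background. They showed that spectral points on the real ovals, together with a sign rule, are sufficient for regularity, and they described the phase jumps of the background. See also Brezhnev [5] for Darboux transformations. Tau-functions on elliptic backgrounds have been developed for the KdV and KP hierarchies by Li and Zhang [6], and for the BKP hierarchy and the Sawada-Kotera equation by Shi and Feng [7].

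Our aim is to construct the $N$-soliton solutions of (1.1) and (1.2) on a periodic wave and to identify all the regular ones. The formulas involve no quadratures, and they reduce to those of [2] as the amplitude of the wave tends to zero. We also prove three facts about (1.3) on an elliptic background which, to our knowledge, are new:
\begin{itemize}
\item the sufficient condition for regularity in [4] is also necessary;
\item regular solutions stay between the extreme values of the background, whatever the number and the positions of the solitons;
\item different solitons always have different velocities.
\end{itemize}

Section 2 constructs the tau-functions, and section 3 proves the regularity criterion and the bounds. Sections 4 and 5 give the solutions of (1.1) and (1.2). Section 6 lists some open problems.

\section{Tau-functions on a periodic background}

Fix $E>3/2$, and let $h_-<1<h_+$ be the positive roots of $2h+h^{-2}=2E$. Equation (1.3) has the periodic solution $h_0(\xi)$, $\xi=y-s$, defined by
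\[ h_0'^2=-2h_0^3+2Eh_0^2-1,\qquad h_0(0)=h_+. \tag{2.1} \]
It is an even elliptic function with periods $L$ and $\ri L'$, where $L,L'>0$. Put $H(z)=\theta_1(\pi z/L)$ and $\Theta(z)=\theta_4(\pi z/L)$, with nome $q=\re^{-\pi L'/L}$, and let $Y=H'/H$, $Z=\Theta'/\Theta$. Note that $\Theta>0$ on $\mathbb R$ and $H>0$ on $(0,L)$. If $\bar h$ is the mean of $h_0$, then
\[ h_0(\xi)=\frac E3-2\wp\Big(\xi+\frac{\ri L'}2\Big)=\bar h+2Z'(\xi). \tag{2.2} \]
We set $\kappa=2E-3\bar h$.

The spectral parameter is a point $P=(a,\mu)$ of the genus-two curve
\[ \Gamma:\quad \mu^2=\wp(a)+E/3. \tag{2.3} \]
We write $-P=(-a,-\mu)$. Over $a=0$ lie two points $\infty_\pm$, at which $a\mu\to\mp1$. The differentials $da$ and $da/\mu$ are holomorphic on $\Gamma$. With $w=E-2\mu^2$, (2.1) and (2.2) give
\[ 4\wp'(a)^2=-2w^3+2Ew^2-1=4\mu^2w^2-1. \tag{2.4} \]
For $P=(a,\mu)$ and $Q=(b,\tilde\mu)$, define
\begin{gather*}
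\lambda(P)=2\wp'(a)-2\mu w,\quad\text{so that}\quad \lambda+\lambda^{-1}=-4\mu w, \tag{2.5}\\
\chi(P)=\mu(y+s)-Y(a)\xi, \tag{2.6}\\
c(P,Q)=\frac{(\mu-\tilde\mu)H(a)H(b)}{H'(0)H(a+b)}=\frac{H'(0)H(b-a)}{(\mu+\tilde\mu)H(a)H(b)}. \tag{2.7}
\end{gather*}
The two forms of $c$ agree by the factorization of $\wp(a)-\wp(b)$. They show that $c(Q,P)=-c(P,Q)$ and $c(-P,Q)=c(P,-Q)=1/c(P,Q)$. The only zero of $c$ is $P=Q$, and its only pole is $P=-Q$.

The soliton data are complex constants $\xi_{j0}$ and pairs of finite points $P_j,Q_j$ $(j=1,\dots,N)$ with $a$-coordinates $a_j,b_j$. Put
\begin{gather*}
d_j=a_j-b_j,\qquad \xi_j=\chi(P_j)-\chi(Q_j)+\xi_{j0}\equiv k_jy+\omega_js+\xi_{j0}, \tag{2.8a}\\
B_j(P)=\frac{c(P,P_j)}{c(P,Q_j)},\qquad A_{ij}=A_{ji}=\frac{B_i(P_j)}{B_i(Q_j)}. \tag{2.8b}
\end{gather*}
We assume throughout that
\[ \lambda(P_j)=\lambda(Q_j)=\lambda_j,\qquad \lambda_i^2\ne\lambda_j^2\ \ (i\neq j),\qquad {\rm Re}\,k_j>0. \]
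The last condition makes $h_0$ the background at $y=-\infty$. This section is devoted to the following result.

\medskip
\noindent{\bf Theorem 2.1.} {\it Define
\begin{gather*}
f=\sum_{\epsilon\in\{0,1\}^N}W_\epsilon\,\Theta(\xi+\epsilon\cdot d),\qquad W_\epsilon=\prod_j\re^{\epsilon_j\xi_j}\prod_{i<j}A_{ij}^{\epsilon_i\epsilon_j}, \tag{2.9a}\\
g=\bar hf^2-2(ff_{ys}-f_yf_s), \tag{2.9b}\\
\Psi(P)=\frac{\re^{\chi(P)}}f\sum_\epsilon W_\epsilon\,\Theta(\xi+a+\epsilon\cdot d)\prod_jB_j(P)^{\epsilon_j}. \tag{2.10}
\end{gather*}
Then $h=g/f^2$ and $\varphi=\ln h$ satisfy
\begin{gather*}
h=\bar h-2(\ln f)_{ys},\qquad h^{-2}=\bar h-(\ln g)_{ys}, \tag{2.11a}\\
\varphi_s^2=\kappa-(\ln f^4g)_{ss}, \tag{2.11b}\\
\Psi_{ys}=h\Psi,\qquad (\Psi_y/h)_y=\lambda\Psi_s/h^2. \tag{2.11c}
\end{gather*}
In particular, $h$ solves equation (1.3).}

\subsection{Eigenfunctions of the periodic wave}

Let
\[ r(P)=\re^{\chi(P)}\frac{\Theta(\xi+a)}{\Theta(\xi)}\equiv\re^{\mu(y+s)}R(\xi). \tag{2.12} \]
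The function $R$ is Hermite's solution of the Lam\'e equation $R''=(\mu^2-h_0)R$. The addition theorem for the Weierstrass $\zeta$-function gives
\[ \frac{R'}{R}=\frac{h_0'+2\wp'(a)}{2(h_0-w)}. \]
We claim that
\[ r_{ys}=h_0r,\qquad (r_y/h_0)_y=\lambda r_s/h_0^2,\qquad (r_s/h_0)_s=\lambda^{-1}r_y/h_0^2. \tag{2.13} \]
The first equation is the Lam\'e equation. The second is equivalent to
\[ (h_0'+2\wp'(a))(2\mu h_0-h_0'+\lambda)=2(h_0-w)(\mu h_0'+\lambda\mu+h_0^2-2\mu^2h_0), \]
which follows on expanding and using (2.1), (2.4) and (2.5). The third is obtained from the second by $(y,s,a)\to(s,y,-a)$, which fixes $r$ and inverts $\lambda$.

\subsection{Pfaffian representation}

For $r=r(P)$ and $\tilde r=r(Q)$, the function
\[ \Omega^0(P,Q)=c(P,Q)\,\re^{\chi(P)+\chi(Q)}\,\frac{\Theta(\xi+a+b)}{\Theta(\xi)} \tag{2.14} \]
satisfies
\[ \Omega^0_y=r\tilde r_y-r_y\tilde r,\qquad \Omega^0_s=r_s\tilde r-r\tilde r_s. \tag{2.15} \]
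Indeed, in the coordinates $\xi$ and $y+s$ these equations read $\Omega^0_\xi=(\tilde\mu-\mu)r\tilde r$ and $(\mu+\tilde\mu)\Omega^0=r\tilde r_\xi-r_\xi\tilde r$. Both sides of the first have a double pole without residue at $\xi=\ri L'/2$, and the coefficients agree by (2.7). Their difference is thus entire, and has the multipliers of $r\tilde r$. It vanishes if $a+b$ is not a period, and hence in general by continuity. The two sides of the second equation then have the same $\xi$ derivative, so they agree for the same reason.

\medskip
\noindent{\bf Proposition 2.1.} {\it For generic points $X_i=(z_i,\mu_i)$ of $\Gamma$, $i=1,\dots,2n$,}
\[ \Pf\Big[c(X_i,X_j)\frac{\Theta(\xi+z_i+z_j)}{\Theta(\xi)}\Big]=\frac{\Theta(\xi+\sum_iz_i)}{\Theta(\xi)}\prod_{i<j}c(X_i,X_j). \tag{2.16} \]

\noindent This is an addition formula of the kind familiar in BKP theory [8]. We give a direct proof.

\medskip
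\noindent{\bf Proof.} We use induction on $n$, the case $n=1$ being trivial. As functions of $X_1$, both sides have the multipliers of $\Theta(\xi+z_1)$, and at most simple poles at the points $-X_j$. The residues agree by the induction hypothesis and the relation $c(-X_j,X_l)c(X_j,X_l)=1$.

The difference is therefore $F_1(z_1)+\mu_1F_2(z_1)$, where $F_1$ and $F_2$ are entire with these multipliers. Each of them is a constant multiple of $\Theta(\xi+z_1)$. Since $c(\infty_\pm,X)=\mp1$, the difference has finite and opposite limits at $\infty_+$ and $\infty_-$. This forces $F_2(0)=0$ and then $F_1(0)=0$. Thus $F_1=F_2=0$. \hfill$\square$
\medskip

Now take the $2N$ points $P_1,-Q_1,\dots,P_N,-Q_N$. Multiply the two eigenfunctions of the $j$th pair by $\delta_j$, where $\delta_j^2c(P_j,-Q_j)=\re^{\xi_{j0}}$. Let $r$ be the column of these $2N$ functions, and $\Omega^0$ the correspondingly rescaled matrix (2.14). Put $\Lambda={\rm diag}(\lambda_1,-\lambda_1,\dots,\lambda_N,-\lambda_N)$ and $\Omega=J+\Omega^0$, where $J$ has $N$ diagonal blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\Pf\Omega$ is the sum of the pfaffians of $\Omega^0$ over all subsets of the pairs, and (2.16) gives
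\[ f=\Theta(\xi)\Pf\Omega. \tag{2.17} \]

\subsection{Dressing}

The remaining step is a transformation of Moutard type, as in [9]. Let
\[ \ba=\Lambda r_s/h_0,\quad \bb=r_y/h_0,\quad M=\Omega+rr^T,\quad S=\Lambda M-2h_0\ba\bb^T. \]
Equations (2.13) and (2.15) give $\ba_s=\bb/h_0$, $\bb_y=\ba/h_0$ and
\[ M_y=2rr_y^T,\quad M_s=2r_sr^T,\quad S_y=-2\ba\ba^T,\quad S_s=-2\bb\bb^T. \tag{2.18} \]
Hence $S-S^T$ is constant. Since $\Lambda J$ is symmetric, each entry of $S-S^T$ is $\re^{(\mu+\tilde\mu)(y+s)}$ times a function of $\xi$, where $\mu,\tilde\mu$ belong to the two points involved. It vanishes if $\mu+\tilde\mu\neq0$, and hence always by continuity in these points. Thus $S=S^T$.

The identities to be proved are rational in the $\delta_j$. We may therefore take the $\delta_j$ small, so that $\Omega$ and $S$ are invertible. As $\Omega$ is skew, we have $\det M=\det\Omega$, and
\[ \hat r\equiv\Omega^{-1}r=M^{-1}r=-(M^T)^{-1}r,\qquad r^T\hat r=0. \]
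It follows from (2.18) that $(\ln\det M)_{ys}=2r_y^TM^{-1}r_s$. The first equation of (2.11a) holds by the definition of $g$. With (2.17) and the formula for a rank-one perturbation of a determinant, it gives
\[ h=h_0-2r_y^TM^{-1}r_s=\frac{h_0\det S}{\det\Lambda M},\qquad \frac1h=\frac1{h_0}+2\ba^TS^{-1}\bb. \tag{2.19} \]
Consequently $g=\Theta^2h_0\det S/\det\Lambda$. Moreover, by (2.18),
\[ (\ln\det S)_{ys}=-\frac4{h_0}\ba^TS^{-1}\bb-4(\ba^TS^{-1}\bb)^2=h_0^{-2}-h^{-2}. \]
Adding $(\ln\Theta^2h_0)_{ys}=\bar h-h_0^{-2}$ proves the second equation of (2.11a), and hence (1.3).

By (1.3) and (2.11a), the $y$ derivative of $\varphi_s^2+(\ln f^4g)_{ss}$ is zero. Letting $y\to-\infty$ shows that this quantity has the same value as for $N=0$, namely $(2E-2h_0-h_0^{-2})+(2h_0+h_0^{-2}-3\bar h)=\kappa$. This is (2.11b).

Finally, (2.18) and (2.19) give
\begin{gather*}
\hat r_s=M^{-1}r_s=hS^{-1}\ba,\qquad \hat r_y=-(M^T)^{-1}r_y=-h\Lambda S^{-1}\bb,\\
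(M^{-1}r_s)_y=h\hat r,\qquad (S^{-1}\bb)_y=S^{-1}\ba/h.
\end{gather*}
So $\hat r$ satisfies (2.11c) with $-\Lambda$ in place of $\lambda$. This calculation does not use the sign of ${\rm Re}\,k_j$, and we apply it to $N+1$ pairs with a generic $P_{N+1}=P$. By Cramer's rule, the last component of $\hat r\Pf\Omega$ is the pfaffian of $\Omega$ with its last column and row replaced by $r$ and $-r^T$. This replacement amounts to moving the last point to $\infty_+$, so (2.16) applies. It shows that the last component of $\hat r$ is $\delta_{N+1}\Psi(P)f/f_{N+1}$, where $f_{N+1}$ is (2.9a) for $N+1$ pairs. Dividing by $\delta_{N+1}$ and letting $\delta_{N+1}\to0$ gives (2.11c). Theorem 2.1 is proved.

\subsection{Remarks}

\noindent 1. Replacing $(P_j,Q_j)$ by $(-Q_j,-P_j)$ leaves $f$ unchanged. Adding a period to $a_j$ or $b_j$ only changes $\xi_{j0}$.

\medskip
\noindent 2. Let $E\to3/2$ with $a_j,b_j$ bounded. Then $\Theta\to1$, $\bar h\to1$ and $\kappa\to0$. In the limit, $p=\mu-Y(a)$ is a coordinate on the curve, with
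\[ \chi=py+s/p,\qquad \lambda=p^3,\qquad c(P,Q)=\frac{p(Q)-p(P)}{p(Q)+p(P)}. \]
Thus $p(Q_j)/p(P_j)$ is a primitive cube root of unity, and
\[ \omega_j=\frac3{k_j},\qquad A_{ij}=\frac{(k_i-k_j)^2(k_i^2-k_ik_j+k_j^2)}{(k_i+k_j)^2(k_i^2+k_ik_j+k_j^2)}. \]
After the shift $\xi_{j0}\to\xi_{j0}+\pi\ri$, (2.9) becomes the pair of tau-functions of [2].

\section{Regularity criterion and sharp bounds}

For real $\alpha$, put
\[ \mu(\alpha)=\sqrt{(E-h_0(\alpha))/2},\qquad \rho(\alpha)=2\mu(\alpha)h_0(\alpha)+h_0'(\alpha). \tag{3.1} \]
The points $P(\alpha)=(\alpha+\ri L'/2,\mu(\alpha))$ form an oval $O\subset\Gamma$, on which $w=h_0(\alpha)$ and $\lambda=-\rho(\alpha)<0$. By (2.1),
\[ \rho(\alpha)\rho(-\alpha)=1,\qquad \rho'=(6\mu^2-E)\rho/(2\mu). \tag{3.2} \]
The factor $6\mu^2-E=2E-3h_0$ has two simple zeros per period. Hence, on a suitable interval $(\alpha_*,\alpha_*+L)$, $\rho$ rises from $1/\rho_*$ to $\rho_*$ and then falls back. Here $\rho_*>1$ is given by $\rho_*+1/\rho_*=2(2E/3)^{3/2}$.

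Any numbers $1/\rho_*<\rho_1<\dots<\rho_N<\rho_*$ therefore determine points
\[ \alpha_*<\alpha_1<\dots<\alpha_N<\beta_N<\dots<\beta_1<\alpha_*+L,\qquad \rho(\alpha_j)=\rho(\beta_j)=\rho_j. \tag{3.3} \]
We say that the data are of {\it gap type} if, up to renumbering and remark 1 of section 2.4,
\[ P_j=P(\alpha_j),\qquad Q_j=P(\beta_j),\qquad \re^{\xi_{j0}}>0. \]
For such points $d_j=\alpha_j-\beta_j$, and
\begin{gather*}
k_j,\ \omega_j=\mu(\alpha_j)-\mu(\beta_j)\mp\big(Z(\alpha_j)-Z(\beta_j)\big), \tag{3.4a}\\
A_{ij}=\frac{\Delta(\alpha_i,\alpha_j)\Delta(\beta_i,\beta_j)}{\Delta(\alpha_i,\beta_j)\Delta(\beta_i,\alpha_j)},\qquad \Delta(\alpha,\beta)=\frac{H(\alpha-\beta)}{\mu(\alpha)+\mu(\beta)}. \tag{3.4b}
\end{gather*}
The ordering (3.3) gives $A_{ij}>0$. We also introduce
\[ U=\frac16(\varphi_s^2-2\varphi_{ss})=\frac\kappa6-\frac12(\ln g)_{ss}, \tag{3.5} \]
where the second form follows from (2.11b). We shall prove the following theorem.

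\medskip
\noindent{\bf Theorem 3.1.} {\it The function $h$ of Theorem 2.1 is finite and positive on $\mathbb R^2$ if and only if the data are of gap type. In that case $f,g>0$, all derivatives of $\ln f$ and $\ln g$ are bounded, and
\[ h_-\le h\le h_+,\qquad h_--\frac{2E}3\le U\le h_+-\frac{2E}3,\qquad |\varphi_s|\le\frac1{h_-}-\frac1{h_+}. \tag{3.6} \]
On every line $s={\rm const}$, the bounds for $h$ and $U$ are their infima and suprema.}

\subsection{Wave numbers and velocities}

\noindent{\bf Proposition 3.1.} {\it Regard $k$ and $\omega$ in (3.4a) as functions of $\rho\in(1/\rho_*,\rho_*)$. Both are positive, and $v=\omega/k$ is injective.}

\medskip
\noindent The assertion about signs corresponds to Lemma 3.2 of [4].

\medskip
\noindent{\bf Proof.} Put $z=\ln\rho$ and $K=2\cosh z$. By (2.5) and (3.2), the roots of $8\mu^3-4E\mu+K=0$ are $\mu_1=\mu(\alpha)>\mu_2=\mu(\beta)$ and $-\sigma=-\mu_1-\mu_2$. Hence $\mu_1\mu_2=\sigma^2-E/2>0$ and $K=8\sigma^3-4E\sigma$. From (2.2) and (3.2),
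\[ \frac{d(\mu-Z)}{dz}=\frac{2\bar h\mu-\rho}{2(6\mu^2-E)},\qquad \frac{d(\mu+Z)}{dz}=\frac{\rho^{-1}-2\bar h\mu}{2(6\mu^2-E)}. \]
Subtracting the values at $\mu_2$ from those at $\mu_1$, we obtain
\[ k_z=C(2\bar hG-\re^z),\qquad \omega_z=C(\re^{-z}-2\bar hG),\qquad G=\sigma-\frac E{3\sigma}>0, \tag{3.7} \]
with $C=3\sigma/[4(\mu_1-\mu_2)(\mu_1+\sigma)(\mu_2+\sigma)]>0$.

Both $G(\sigma)$ and $\sigma(K)$ are increasing and concave, so $G$ is increasing and concave in $K$. Furthermore
\[ \frac{KG_K}G=\frac{(3\sigma^2+E)(2\sigma^2-E)}{(3\sigma^2-E)(6\sigma^2-E)}<1, \]
since the denominator exceeds the numerator by $12\sigma^4-8E\sigma^2+2E^2>0$. Therefore
\[ |G_z|<G,\qquad G_{zz}=(K^2-4)G_{KK}+KG_K<G. \tag{3.8} \]
Thus $\re^{-z}G$ strictly decreases and $\re^zG$ strictly increases. Each of $k_z,\omega_z$ then has at most one zero, where it passes from positive to negative values. Since $k$ and $\omega$ vanish at both ends of the interval, they are positive inside.

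Suppose that $v$ took a value $v_0>0$ twice. Then $\omega-v_0k$ would have four zeros, the ends included. Hence $F=\re^{-z}+v_0\re^z-2\bar h(1+v_0)G$ would have three. By Rolle's theorem, $F_{zz}-F=\re^{-z}(\re^{2z}(\re^{-z}F)_z)_z$ would vanish somewhere. This contradicts (3.8). \hfill$\square$
\medskip

For the points (3.3) and any complex $\xi_{j0}$, put
\[ I_j^\pm=\{i:\pm(v_i-v_j)>0\},\qquad D_j^\pm=\sum_{i\in I_j^\pm}d_i,\qquad A_j^\pm=\prod_{i\in I_j^\pm}A_{ij}. \]
If $s\to\pm\infty$ with $\xi_j$ bounded, then $\xi_i=k_i(v_i-v_j)s+O(1)$. Up to a constant factor, (2.9a) then becomes
\[ f\sim\Big[\Theta(\xi+D_j^\pm)+A_j^\pm\re^{\xi_j}\Theta(\xi+D_j^\pm+d_j)\Big]\prod_{i\in I_j^\pm}\re^{\xi_i}. \tag{3.9} \]
The error inside the bracket is exponentially small, together with all its derivatives.

\subsection{Trace formulas}

Let the data be of gap type. Every term of (2.9a) is positive, so $f>0$. We first count zeros of eigenfunctions on the ovals, an idea taken from [4]. We then use the count to fix the signs of certain residues.

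The shift $z\to z+\ri L'/2$ interchanges $H$ and $\Theta$, up to the factor $\ri q^{-1/4}\re^{-\pi\ri z/L}$. Hence
\[ \Psi(P(\alpha))=\ri q^{-1/4}\re^{-\pi\ri\alpha/L}\,\tilde\Psi(\alpha)\Big/\prod_jH(\alpha-\beta_j), \]
where $\tilde\Psi$ is the real analytic function
\[ \tilde\Psi=\frac{\re^{\mu(\alpha)(y+s)-Z(\alpha)\xi}}f\sum_\epsilon W_\epsilon H(\xi+\alpha+\epsilon\cdot d)\prod_j[\ell_jH(\alpha-\alpha_j)]^{\epsilon_j}H(\alpha-\beta_j)^{1-\epsilon_j}, \tag{3.10} \]
with
\[ \ell_j(\alpha)=\frac{\Theta(\beta_j)(\mu(\alpha)+\mu(\beta_j))}{\Theta(\alpha_j)(\mu(\alpha)+\mu(\alpha_j))}>0. \]
At $\alpha=\alpha_j$ only the terms with $\epsilon_j=0$ survive, and at $\alpha=\beta_j$ only those with $\epsilon_j=1$. Comparing them by means of (2.8), we find
\[ \tilde\Psi(\beta_j)=K_j\tilde\Psi(\alpha_j),\qquad \tilde\Psi(\alpha+L)=(-1)^{N+1}\tilde\Psi(\alpha), \tag{3.11} \]
where
\[ K_j=-\re^{\xi_{j0}}\ell_j(\beta_j)\prod_{i\ne j}\frac{H(\beta_j-\beta_i)}{H(\alpha_j-\beta_i)}. \]
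The constant $K_j$ does not depend on $y$ and $s$. By (3.3), its sign is $(-1)^{N-j+1}$.

On the oval $-O$ we use $B_j(-P)=1/B_j(P)$. This gives (3.10) with the exponent, $\xi+\epsilon\cdot d$ and $\ln\ell_j$ reversed in sign, and with $\alpha_j,\beta_j$ interchanged in the last two factors. The same comparison yields (3.11) with constants of the same signs.

{\it Any real analytic function which satisfies (3.11), and is nonzero at all $\alpha_j$, has at least $N+1$ zeros per period.} To see this, count its sign changes in the nested intervals $(\alpha_N,\beta_N),\dots,(\alpha_1,\beta_1),(\alpha_1,\alpha_1+L)$. The first count is odd and the parities alternate, so the counts strictly increase. Since $\lambda(P_j)=\lambda(Q_j)$, all real linear combinations of $\tilde\Psi$, $\tilde\Psi_y$ and $\lambda\tilde\Psi_s$ satisfy (3.11).

Next we expand at $\infty_\pm$. By (2.2) and (2.3),
\[ \mu=\mp\Big(\frac1a+\frac{Ea}6\Big)+O(a^3),\qquad Y=\frac1a+\Big(\frac E6-\frac{\bar h}2\Big)a+O(a^3). \]
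By (2.7), $B_j=1+k_ja+O(a^2)$ at $\infty_+$, and $B_j=1-\omega_ja+O(a^2)$ at $\infty_-$. Therefore
\begin{align*}
\infty_+:\quad&\Psi=\re^\chi\big(1+a(\ln f)_y+O(a^2)\big),\\
&\chi_y\sim-2/a,\qquad \chi_s\sim-\bar ha/2,\qquad \lambda\sim-8/a^3;\\
\infty_-:\quad&\Psi=\re^\chi\big(1-a(\ln f)_s+O(a^2)\big),\\
&\chi_y\sim\bar ha/2,\qquad \chi_s=2/a+\kappa a/6+O(a^3),\qquad \lambda\sim a^3/8.
\end{align*}
At $\infty_-$ it follows that $\Psi_y=\frac12ah\,\re^\chi(1+c_1a+O(a^2))$. The equation $\Psi_{ys}=h\Psi$ gives $c_1=-\frac12(\ln g)_s$.

Now fix $(y,s)$ such that $h\neq0$ and $\tilde\Psi_y(\alpha_j)\ne0$ for all $j$, on both ovals. Such points are dense, because these analytic functions are not identically zero, as the limit $y\to-\infty$ shows. The functions
\[ m=\lambda\Psi_s/\Psi_y,\qquad n=h\Psi/\Psi_y=(\ln\Psi_y)_s \]
are meromorphic on $\Gamma$ and real on $\pm O$. They satisfy
\begin{align*}
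m&=-2h/a+O(1),& n&=O(a)&&\text{at }\infty_+, \tag{3.12a}\\
m&=a/(2h)+O(a^2),& n&=2/a+\varphi_s+Ua+O(a^2)&&\text{at }\infty_-. \tag{3.12b}
\end{align*}

\noindent{\bf Proposition 3.2.} {\it The finite poles $\gamma$ of $m$ and $n$ are simple and lie on $\pm O$. The weights $p_\gamma=\Res_\gamma(m\,da)/(2h)$ are positive and sum to $1$. The same holds for the weights $p'_\gamma=-\frac12\Res_\gamma(n\,da)$.}

\medskip
\noindent{\bf Proof.} The function $\re^{-\chi}\Psi_y$ has the multipliers of $\Theta(\xi+a)$, so its divisor on $\Gamma$ has degree $2$. It has a simple pole at $\infty_+$, a simple zero at $\infty_-$, and at most simple poles at the $2N$ points $Q_j,-P_j$. After the last poles are cleared, exactly $2N+2$ finite zeros remain. The count above supplies $N+1$ distinct zeros on each oval. So these are all the zeros, and they are simple. This proves the first assertion.

Suppose that $l$ of these zeros are not poles of $m$, so that $m$ has degree $2N+3-l$. Apply the count to $\lambda\tilde\Psi_s-C\tilde\Psi_y$. For all but finitely many real $C$, it shows that $m=C$ has at least $2N+2-l$ solutions on the ovals. At most one solution lies elsewhere.

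It follows that $m$ has no critical point on an oval. Indeed, near such a point a whole interval of real values would be taken at pairs of complex conjugate $\alpha$. Thus $m$ is monotone between consecutive poles, and the $p_\gamma$ have a constant sign on each oval.

The residue theorem for $m\,da$ and $m\,da/\mu$ gives
\[ \sum p_\gamma=1,\qquad \sum p_\gamma/\mu(\gamma)=0. \tag{3.13} \]
Since $\mu$ has opposite signs on the two ovals, all $p_\gamma$ are positive. The same argument applies to $n$, and gives (3.13) for $p'_\gamma$. \hfill$\square$
\medskip

Let $V=-1/(2\mu\lambda)=2w+\lambda/(2\mu)$. The differential $V\,da$ vanishes at $\infty_+$. Its only pole is $\infty_-$, where $V=-4/a^2+2E/3+O(a^2)$. The residue theorem for $mV\,da$, $nV\,da$ and $n\mu\,da$ now gives the trace formulas
\[ \frac1{h^2}=\sum p_\gamma V(\gamma),\qquad U=\frac E3-\frac12\sum p'_\gamma V(\gamma),\qquad \varphi_s=2\sum p'_\gamma\mu(\gamma). \tag{3.14} \]
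On the ovals $V>0$, and (2.5) can be written as
\[ V+X+\frac1{VX}=2E,\qquad X=4\mu^2. \]
Hence $V+2V^{-1/2}\le2E$, that is, $h_+^{-2}\le V\le h_-^{-2}$. By symmetry, $X$ has the same bounds.

Since $h_\pm^{-2}=2E-2h_\pm$, (3.14) gives the bounds (3.6) for $|h|$ and $U$. By (3.13), $\varphi_s$ is also the $p'$-average of $2\mu-(2\mu h_+h_-)^{-1}$. On the ovals this function is at most $1/h_--1/h_+$ in modulus, which gives the third bound.

The bounds extend to all $(y,s)$ by continuity. As $y\to-\infty$, we have $h-h_0\to0$ and $U-E/3+1/(2h_0^2)\to0$. This shows that $h>0$, and that the first two bounds are sharp. Finally, each derivative of a term of $f$ is bounded by a constant times that term. Thus all derivatives of $\ln f$ are bounded. The same follows for $h$ and for $\ln g=\ln h+2\ln f$.

\subsection{Necessity of the gap condition}

Suppose now that $h$ is finite and positive. For a solution $\Psi$ of (2.11c), put $(\psi_0,\psi_1,\psi_2,\psi_3)=(\Psi,\Psi_y/h,\lambda\Psi_s,\lambda\Psi)$. On the line $s=0$,
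\[ \psi_0'=h\psi_1,\qquad \psi_1'=h^{-2}\psi_2,\qquad \psi_2'=h\psi_3. \tag{3.15} \]
At points where no component vanishes, define
\[ T=\sum_{i=0}^2\big|{\rm Arg}(\psi_{i+1}/\psi_i)\big|. \]
This is a complex analogue of the number of sign changes used for cyclic feedback systems [10].

\medskip
\noindent{\bf Proposition 3.3.} {\it For any complex $\lambda\neq0$, $T$ is a non-increasing function of $y$.}

\medskip
\noindent{\bf Proof.} The initial values for which some component vanishes somewhere form a null set in $\mathbb C^3$. By approximation, we may assume that this does not happen. Put $\nu_i=(\arg\psi_i)'$, so that $\nu_3=\nu_0$. By (3.15), $\nu_i$ has the sign of ${\rm Im}(\psi_{i+1}/\psi_i)$. The function $T$ is locally Lipschitz, and almost everywhere
\[ T'=\sum_{i=0}^2({\rm sgn}\,\nu_i)(\nu_{i+1}-\nu_i)\le\sum_{i=0}^2(|\nu_{i+1}|-|\nu_i|)=0. \]
This proves the proposition. \hfill$\square$
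\medskip

{\it Step 1: $T$ is constant on a plane of solutions.} As $y\to+\infty$, $h$ approaches $h_0(\xi+D)$ away from the poles of the latter, where $D=\sum d_j$. This limit must be real and non-negative. The function $\wp$ is real along a horizontal line only if the line is $\mathbb R$ or $\mathbb R+\ri L'/2$ modulo periods, and $E/3-2\wp<0$ on $\mathbb R$. So $D$ is real modulo periods.

For the background solution $r(P)$, $T$ is periodic. By Proposition 3.3 it is a constant $T(P)$. By (2.10), $\Psi(P_j)$ is asymptotic to $r(P_j)$ as $y\to-\infty$, and to a nonzero multiple of a real translate of $r(Q_j)$ as $y\to+\infty$. It is regular for all real $y$, because it solves (3.15). Hence $T(P_j)\ge T(Q_j)$.

On the other hand ${\rm Re}\,k_j>0$. So a combination of $r(P_j)$ and $r(Q_j)$ with nonzero coefficients is dominated by $r(Q_j)$ at $-\infty$ and by $r(P_j)$ at $+\infty$. Along it, $T(Q_j)\ge T\ge T(P_j)$. It follows that, for each $y$, $T$ is constant on the plane $\Pi\subset\mathbb C^3$ spanned by these two background solutions.

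{\it Step 2: the plane is real.} Write $\Pi$ as $c_0\psi_0+c_1\psi_1+c_2\psi_2=0$. The $c_i$ form a nonzero analytic solution of the adjoint system, so none of them vanishes at a generic $y$. Let $\psi_1\to0$ in $\Pi$ with a fixed argument. The limit of $T$ is independent of that argument only if the limiting ratio $\psi_2/\psi_0=-c_0/c_2$ is negative. Treating $\psi_2$ and $\psi_0$ in the same way, we get
\[ c_0/c_2>0,\qquad \lambda_jc_1/c_0>0,\qquad \lambda_jc_2/c_1>0. \tag{3.16} \]
The product of these is $\lambda_j^2$. Thus $\lambda_j$ is real, and $\Pi$ has a real equation.

{\it Step 3: the points lie on an oval.} The monodromy matrix of the background system is now real. Its two eigenvalues on $\Pi$ have different moduli, so the eigenvectors $r(P_j)$ and $r(Q_j)$ are real up to constant factors. At both points, $\mu=(r_y+r_s)/(2r)$ is therefore real. So are $w$ and $\wp'(a)$, and $w\ne0$ by (2.5).

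Suppose that $w<0$. Then $\mu$ has the sign of $\lambda_j$. At $y=0$, (2.4) gives $|R'/R|=|\wp'(a)|/(h_+-w)<|\mu|$. Hence $r_y/r$ and $r_s/r$ have the sign of $\lambda_j$ near $y=0$. By (3.16), the three terms $c_i\psi_i$ then have the same argument and cannot sum to zero.

So $w>0$, and (2.4) gives $h_-\le w\le h_+$. Thus $P_j$ and $Q_j$ both lie on $O$ if $\lambda_j<0$, and both on $-O$ if $\lambda_j>0$. By remark 1 of section 2.4 we may assume the former. Proposition 3.1 and ${\rm Re}\,k_j>0$ then give $P_j=P(\alpha_j)$ and $Q_j=P(\beta_j)$.

{\it Step 4: the phases.} Denote the bracket in (3.9) for $s\to+\infty$ by $f^{(j)}$. It is invariant under the translation of $(y,s)$ that fixes $\xi_j$ and changes $\xi$ by $L$. Hence $\bar h-2(\ln f^{(j)})_{ys}$ is a limit of translates of $h$, and is real. Its term of first order in $\re^{\xi_j}$ is
\[ -2A_j^+\partial_y\partial_s\big[\re^{\xi_j}\Theta(\xi+D_j^++d_j)/\Theta(\xi+D_j^+)\big]. \]
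This is $\re^{\xi_j}$ times a real periodic function, whose mean is nonzero because $k_j\omega_j>0$. So every $\re^{\xi_{j0}}$ is real, and $f$ is real.

If $\re^{\xi_{j0}}<0$, then $f^{(j)}$ vanishes on an analytic graph over the $\xi$ axis, along which $k_jy+\omega_js$ is bounded. This curve is not parallel to the $y$ or $s$ axis, so $f^{(j)}_yf^{(j)}_s\neq0$ at some point of it. By (3.9), $f$ also has a zero with $f_yf_s\ne0$. There $g=2f_yf_s\ne0$, and $h$ is infinite. Hence $\re^{\xi_{j0}}>0$, and Theorem 3.1 is proved.

\subsection{Remarks}

\noindent 1. The simplest data of gap type have $N=1$ and $\rho_1=1$. Then $\alpha_1=L/2$, $\beta_1=L$, and
\[ f=\theta_4(\pi\xi/L)+\theta_3(\pi\xi/L)\,\re^{k(y+s)+\xi_{10}},\qquad k=\frac12\Big(\frac1{h_-}-\frac1{h_+}\Big). \]

\noindent 2. The gap $(1/\rho_*,\rho_*)$ closes as $E\to3/2$. This agrees with the absence of regular solitons on the constant background [2, 4].

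\section{Parametric solutions of equation (1.1)}

As in [2], the scaling $t\to3t/2$, $u\to-u/6$ brings (1.1) to
\[ u_{xt}=\frac32u-uu_{xx}-\frac14u_x^2. \tag{4.1} \]
We call a parametric solution $x(y,\tau)$, $u(y,\tau)$, $t=\tau$ {\it regular} if $x$ and $u$ are real and smooth on $\mathbb R^2$ and $x_y$ never vanishes.

\medskip
\noindent{\bf Theorem 4.1.} {\it Let $g$ be given by (2.9) with $s=\tau/2$. Then
\[ u=\frac\kappa6-2(\ln g)_{\tau\tau},\qquad x=\bar hy+\frac\kappa6\tau-2(\ln g)_\tau+y_0 \tag{4.2} \]
is a parametric solution of equation (4.1) for any real $y_0$. It is regular if and only if the data are of gap type. In that case $u(x,t)$ is single-valued and real analytic on $\mathbb R^2$, and is bounded together with all its derivatives. At every time it obeys the sharp bounds
\[ h_--\frac{2E}3\le u\le h_+-\frac{2E}3,\qquad 1-h_+^3\le u_{xx}\le1-h_-^3. \tag{4.3} \]
If $N\ge1$, it is not periodic in $x$ at any time.}

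\subsection{Reciprocal transformation}

By (2.11a) and (3.5), we have $u=U$, $x_y=h^{-2}$ and $x_\tau=u$. Thus $\partial_x=h^2\partial_y$ and $\partial_\tau=\partial_t+u\partial_x$. It follows that
\[ u_x=h^2(h^{-2})_\tau=-\varphi_s,\qquad u_{xx}=-h^2\varphi_{ys}=1-h^3. \]
Equation (4.1) becomes $-\frac12\varphi_{ss}=\frac32U-\frac14\varphi_s^2$, which is (3.5).

If the solution is regular, then $h^{-2}=x_y$ is real, finite and nonzero. Since $h-h_0\to0$ as $y\to-\infty$, $h$ is positive. The data are then of gap type by Theorem 3.1. Conversely, for such data $h_+^{-2}\le x_y\le h_-^{-2}$. So $(y,\tau)\mapsto(x,t)$ is an analytic diffeomorphism of $\mathbb R^2$, and all the bounds follow from Theorem 3.1.

Suppose that $u$ were periodic in $x$ at some time. Then $h$ would be periodic in $x$, and hence in $y$. The difference $h-h_0$ would be almost periodic with limit $0$ at $-\infty$, and so identically zero. By (2.11a), $(\ln(f/\Theta))_s$ would be independent of $y$. But this function tends to $0$ at $-\infty$, while at $+\infty$ it approaches $\sum\omega_j+Z(\xi)-Z(\xi+D)$, whose mean is positive if $N\geq1$. This contradiction ends the proof of Theorem 4.1.

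\subsection{Soliton solutions}

For $N=0$, (4.2) is a smooth periodic wave $u_0(x-ct)$ with wavelength $\bar hL$ and speed $c=E/3$. The intervals (4.3) are exactly the ranges of $u_0$ and $u_0''$.

For data of gap type, a single term of $f$ dominates at each end of the $y$ axis. Substituting it into (4.2), we find that $u$ approaches
\[ u_0(x-ct)\quad(x\to-\infty),\qquad u_0\Big(x-ct+\sum_j(\bar hd_j+2\omega_j)\Big)\quad(x\to+\infty), \tag{4.4} \]
exponentially fast.

As $t\to\pm\infty$, (3.9) shows that the solution separates into $N$ translated one-soliton solutions. Their mean velocities are $c-\bar h(1+v_j)/2$, and these are distinct by Proposition 3.1. In (3.9), the factor $A_j^\pm$ displaces the $j$th soliton by $-\bar h\ln A_j^\pm/k_j$ in $x$. The exponential factor displaces it by $-2\sum_{i\in I_j^\pm}\omega_i$. The total shift of its mean trajectory is therefore
\[ \sum_{i\ne j}{\rm sgn}(v_j-v_i)\Big(\frac{\bar h}{k_j}\ln A_{ij}+2\omega_i\Big). \tag{4.5} \]

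\section{Parametric solutions of equation (1.2)}

The same tau-functions solve the second equation.

\medskip
\noindent{\bf Theorem 5.1.} {\it Let $f$ and $g$ be given by (2.9) with $s=\tau/3$. Then
\[ u=\frac12\Big(\ln\frac{f^2}g\Big)_\tau,\qquad x=\bar hy+\frac\kappa9\tau-(\ln f^4g)_\tau+y_0 \tag{5.1} \]
is a parametric solution of equation (1.2) for any real $y_0$. It is regular if and only if the data are of gap type. In that case $u(x,t)$ is single-valued and real analytic on $\mathbb R^2$, is bounded together with all its derivatives, and satisfies
\[ |u|\le\frac16\Big(\frac1{h_-}-\frac1{h_+}\Big),\qquad \frac{1-h_+^3}{2+4h_+^3}\le u_x\le\frac{1-h_-^3}{2+4h_-^3}. \tag{5.2} \]
The bounds for $u_x$ are sharp at every time. If $N\ge1$, $u$ is not periodic in $x$ at any time.}

\subsection{Reciprocal transformation}

Here $u=-\varphi_\tau/2=-\varphi_s/6$. Equations (1.3) and (2.11) give
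\[ x_y=\frac13(2h+h^{-2}),\qquad x_\tau=4u^2,\qquad u_y=\frac16(h^{-2}-h). \tag{5.3} \]
Hence $u_x=(1-h^3)/(2+4h^3)$, and
\[ (u_x)_\tau=\frac{9uh^3}{(1+2h^3)^2}=u(1-2u_x)(1+4u_x). \]
Since $\partial_\tau=\partial_t+4u^2\partial_x$, this is equation (1.2).

For a regular solution, $h=x_y-2u_y$ and $h^{-2}=x_y+4u_y$ are real and finite. So $h$ is positive, and the data are of gap type. Conversely, for such data $1\le x_y\le2E/3$, and $(y,\tau)\mapsto(x,t)$ is an analytic diffeomorphism. The bounds follow from Theorem 3.1. As $u_x$ determines $h$, non-periodicity follows as in section 4.1. This proves Theorem 5.1.

\subsection{Soliton solutions}

The background wave now has wavelength $\bar hL$ and speed $c=2E/9$. The solitons have mean velocities $c-\bar h(1+v_j)/3$. A factor $\re^{\xi_i}$ in $f$ again changes $x$ by $-2\omega_i$, so (4.4) and (4.5) hold unchanged. By (5.2), the slope stays in a compact subinterval of $(-1/4,1/2)$ that does not depend on $N$. The two end points are the asymptotic slopes of the unbounded solutions in [2].

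\subsection{Remarks}

\noindent 1. Backgrounds of any wavelength are reached by scaling. For $\ell>0$, equation (4.1) is invariant under $u\to\ell^{-2}u(\ell x,t/\ell)$, and equation (1.2) under $u\to\ell^{-1}u(\ell x,t/\ell)$.

\medskip
\noindent 2. The reduced Ostrovsky equation $u_{xt}=u+(u^2)_{xx}$ is covered too. With $s=\tau/3$, put
\[ u=-\frac\kappa{18}+3(\ln f)_{\tau\tau},\qquad x=\bar hy+\frac\kappa9\tau-6(\ln f)_\tau. \]
By (2.11), $x_y=h$, $x_\tau=-2u$, $u=-(\varphi_{\tau\tau}+\varphi_\tau^2)/2$ and $u_x=-\varphi_\tau/2$. Thus $(u_x)_\tau=u+2u_x^2$, which is the equation. Data of gap type give smooth bounded solutions, with $h_+^{-3}\le1+6u_{xx}=h^{-3}\le h_-^{-3}$.

\section{Concluding remarks}

We have extended the parametric multisoliton solutions of equations (1.1) and (1.2) to a periodic background, and found all regular members of the extended family. They supply, for every $N$, the smooth, bounded and non-periodic solutions that were missing in [2]. Several questions remain.

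\medskip
\noindent 1. The bound for $|u|$ in (5.2) is not claimed to be optimal. We do not know whether it can be replaced by the amplitude $\sqrt{2E-3}/6$ of the background.

\medskip
\noindent 2. Theorem 3.1 concerns elliptic backgrounds and distinct values of $\lambda_j^2$. We have not treated coalescing parameters, or the backgrounds of higher genus in [4].

\medskip
\noindent 3. Since the bounds do not depend on $N$, they may be useful for the limit $N\to\infty$. The stability of the solutions is also open.

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Hone A N W, Novikov V and Wang J P 2018 Generalizations of the short pulse equation {\it Lett. Math. Phys.} {\bf 108} 927-947
\item Matsuno Y 2020 Parametric solutions of the generalized short pulse equations {\it J. Phys. A: Math. Theor.} {\bf 53} 105202 (arXiv:1907.10998)
\item Wen Z and Zhao K 2020 Qualitative analysis and periodic cusp waves to a class of generalized short pulse equations {\it J. Nonlinear Model. Anal.} {\bf 2} 565-571
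\item Cherdantzev I Yu and Sharipov R A 1990 Solitons on a finite-gap background in Bullough-Dodd-Jiber-Shabat model {\it Int. J. Mod. Phys. A} {\bf 5} 3021-3027 (arXiv:math-ph/0112045)
\item Brezhnev Yu V 1996 Darboux transformation and some multi-phase solutions of the Dodd-Bullough-Tzitzeica equation {\it Phys. Lett. A} {\bf 211} 94-100
\item Li X and Zhang D-J 2022 Elliptic soliton solutions: $\tau$ functions, vertex operators and bilinear identities, arXiv:2204.01240
\item Shi C and Feng B-F 2026 Elliptic analogues of KP and BKP hierarchies and their tau functions, arXiv:2611.26354
\item Date E, Jimbo M, Kashiwara M and Miwa T 1982 Quasi-periodic solutions of the orthogonal KP equation {\it Publ. RIMS Kyoto Univ.} {\bf 18} 1111-1119
\item Athorne C and Nimmo J J C 1991 On the Moutard transformation for integrable partial differential equations {\it Inverse Problems} {\bf 7} 809-826
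\item Mallet-Paret J and Smith H L 1990 The Poincar\'e-Bendixson theorem for monotone cyclic feedback systems {\it J. Dyn. Diff. Eq.} {\bf 2} 367-421
\end{enumerate}

\end{document}
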